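\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\res}{\upharpoonright}
\newcommand{\fr}{{}^{\smallfrown}}
\newcommand{\htie}{\mathbin{\blacktriangledown}}
\newcommand{\btie}{{\bigtriangledown}}
\newcommand{\dg}[1]{\mathbf{#1}}

\title[Short proofs inside the Muchnik degrees]{Short Proofs of the Separation
and Anticupping Theorems inside the Muchnik Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higuchi and Kihara separated four pairs of reducibilities, lying between
Medvedev and Muchnik reducibility, at every nonempty $\Pi^0_1$ subset of Cantor
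space without computable members. For two of the pairs they proved more: every
nonzero Medvedev degree and every nonzero learning degree of a $\Pi^0_1$ set has
the strong anticupping property. We prove all of these results from three
elementary lemmas. Medvedev anticupping follows by repeatedly composing a
reduction with itself. The separation of team learning from Muchnik
reducibility, originally a priority construction, follows by induction on the
size of the team.
\end{abstract}

\maketitle

\section{Summary}

\subsection{Introduction}

A Medvedev reduction solves one mass problem from another by a single algorithm,
while a Muchnik reduction may use a different algorithm for each input. Call a
set \emph{special} if it is nonempty and has no computable member. Simpson and
Slaman showed that the Muchnik degree of a special $\Pi^0_1$ subset of $2^\nn$
contains infinitely many Medvedev degrees (see Cole--Simpson \cite{CoSi}).

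Higuchi and Kihara \cite{HK1,HK2} refined this result using intermediate
reducibilities, in which the algorithm is chosen from a finite list, is learned
in the limit, or is learned by some member of a finite team. The central results
of \cite{HK2} are four separations that hold at \emph{every} special $\Pi^0_1$
set, called LEVEL~4 separations there. Two of them come from non-cupping
theorems. Related non-cupping results are due to Cenzer--Kihara--Weber--Wu
\cite{CKWW} for $\Pi^0_1$ sets that are not tree-immune, and to
Lewis--Shore--Sorbi \cite{LSS} for dense sets.

Our purpose is to give short, self-contained proofs of these four theorems. We
know of no earlier proofs other than those in \cite{HK2}. The remaining results
of that paper, on particular $\Pi^0_1$ sets and on the failure of the Brouwerian
property, are not treated here.

\subsection{Results}

The reducibilities and the operations $\fr$, $\btie$, $\htie$ are defined in
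Section~\ref{sec:not}. The four parts below are the principal theorems of
\cite[Sections 3.2--3.5]{HK2}, in that order.

\begin{mainthm}[Higuchi--Kihara]
Let $P,Q\subseteq2^\nn$ be nonempty $\Pi^0_1$ sets, and let $R\subseteq\nn^\nn$
be arbitrary.
\begin{enumerate}
\item If $P\leq^1_1(Q\fr P)\otimes R$, then $P\leq^1_1R$.
\item If $Q$ is special, there is a $\Pi^0_1$ set $\widehat P$ with
$P\subseteq\widehat P\subseteq\btie P$ and $Q\not\leq^{<\omega}_1\widehat P$.
\item If $P$ is special and $P\leq^1_\omega(Q\htie P)\otimes R$, then
$P\leq^1_\omega R$.
\item If $P$ and $Q$ are special, there is a $\Pi^0_1$ set
$\widehat P\subseteq2^\nn$ with $P\subseteq\widehat P\equiv^\omega_1P$ and
$Q\not\leq^{<\omega}_\omega\widehat P$.
\end{enumerate}
\end{mainthm}

In \cite{HK2}, part (2) is stated for $\leq^1_{<\omega}$ and applied for
$\leq^{<\omega}_1$. The form above is the stronger of the two. Our proofs
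compare with the original ones as follows.

\begin{enumerate}
\item The original proof builds two interleaved sequences of trees, shows by
compactness that they are computable in the oracle, and shows that a union of
them has no dead ends. We keep its idea of feeding the output of the reduction
back into the input, but replace the trees and their four lemmas by the single
recursion $F_{n+1}(x)=F_n(\lambda_nF(x))$. A similar nesting of a reduction in
itself occurs in the Squashing Theorem of
Dorais--Dzhafarov--Hirst--Mileti--Shafer \cite{DDHMS}.
\item The diagonalization is that of \cite{HK2}. Always taking the least
suitable leaf makes the set of prefixes decidable, so the timekeepers and
delayed derivatives of \cite{HK2} are not needed.
\item As in \cite{HK2}, we combine the uniform version of (1) with a locking
sequence argument in the style of Blum--Blum \cite{BB}. We state the locking
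lemma for teams so that it can be used again.
\item The original proof is a priority construction in which the coding of $P$
is injured infinitely often. We need no such construction, since (4) follows
from the lemmas already proved for (2) and (3). Iterated hyperconcatenation is
used against teams in \cite[Sections 3.4 and 4.4]{HK2}, but only for restricted
learners or for Turing incomparable sets. Our observation is that alternating it
with the operation of part (2) defeats arbitrary teams, for arbitrary special
sets.
\end{enumerate}

\subsection{Notations and Conventions}\label{sec:not}

Juxtaposition denotes concatenation of strings, and
$\eta X=\{\eta x:x\in X\}$. We write $[\sigma]$ for the set of infinite
extensions of $\sigma$, and $X\otimes Y=\{x\oplus y:x\in X,\ y\in Y\}$. Let
$\{\Phi_e\}_{e\in\nn}$ list the Turing functionals. For a functional $F$ and a
string $\sigma$, the string $F(\sigma)$ is the output produced from $\sigma$ in
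$|\sigma|$ steps; it is monotone in $\sigma$. The statement $F(x)\notin Q$
includes the case that $F(x)$ is partial.

\subsubsection{Reducibilities}
A \emph{learner} is a total computable function $\Psi:\nn^{<\nn}\to\nn$. It
\emph{solves $Q$ on $x$} if $e=\lim_n\Psi(x\res n)$ exists and $\Phi_e(x)\in Q$.
A finite \emph{team} of learners \emph{solves $Q$ on $X$} if on each $x\in X$
some member solves $Q$. Following \cite{HK1}, we write
\begin{itemize}
\item $Q\leq^1_1X$ if one functional maps $X$ into $Q$ (Medvedev);
\item $Q\leq^1_{<\omega}X$ if one learner solves $Q$ on $X$ with a bounded
number of mind changes;
\item $Q\leq^{<\omega}_1X$ if there is $b$ such that each $x\in X$ has
$\Phi_e(x)\in Q$ for some $e<b$;
\item $Q\leq^1_\omega X$ if one learner solves $Q$ on $X$;
\item $Q\leq^{<\omega}_\omega X$ if some finite team solves $Q$ on $X$;
\item $Q\leq^\omega_1X$ if each $x\in X$ computes a member of $Q$ (Muchnik).
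\end{itemize}
These are preorders with join $\otimes$. Each is implied by the first and
implies the last. Also $\leq^1_{<\omega}$ implies $\leq^{<\omega}_1$: let the
$j$-th functional wait for the $j$-th hypothesis and run it. The degrees of the
nonempty $\Pi^0_1$ subsets of $2^\nn$ under $\leq^\alpha_\beta$ form
$\mathcal P^\alpha_\beta$. A degree $\dg a\in\mathcal P^\alpha_\beta$ has the
\emph{strong anticupping property} if there is a nonzero $\dg b\leq\dg a$ in
$\mathcal P^\alpha_\beta$ such that $\dg a\leq\dg b\vee\dg c$ implies
$\dg a\leq\dg c$ for all degrees $\dg c$.

\subsubsection{Trees}
Each $\Pi^0_1$ set $P\subseteq2^\nn$ comes with a computable tree
$T_P\subseteq2^{<\nn}$ whose set of paths is $P$. The leaves of $T_P$ form a
decidable set $L_P$ of pairwise incomparable strings. We use two facts.
\begin{itemize}
\item[(F1)] If $P$ is special, every node of $T_P$ extends to a leaf. Otherwise
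the leftmost path above that node would be computable. In particular $L_P$ is
infinite, and we list it as $\rho_0,\rho_1,\dots$ in length-lexicographic order.
\item[(F2)] Let $D$ be a set of strings and
$DT_P=\{\eta\sigma:\eta\in D,\ \sigma\in T_P\}$. If every initial segment of $x$
is in $DT_P$ and only finitely many are in $D$, then $x\in\eta P$ for some
$\eta\in D$. This is the pigeonhole principle.
\end{itemize}

\subsubsection{Operations}
The \emph{concatenation} and its finite iteration are
\[
Q\fr P=Q\cup\bigcup_{\lambda\in L_Q}\lambda P,\qquad
\btie P=\bigcup\{\lambda_0\cdots\lambda_{n-1}P:n\geq0,\ \lambda_i\in L_P\}.
\]
The set $Q\fr P$ is $\Pi^0_1$, with tree $T_Q\cup L_QT_P$. For $\tau\in T_Q$ of
length $n$, a \emph{stem over $\tau$} is a string
\[
\lambda_0\,\tau(0)\,\lambda_1\,\tau(1)\cdots\lambda_{n-1}\,\tau(n-1)
\qquad(\lambda_i\in L_P).
\]
The \emph{hyperconcatenation} $Q\htie P$ is the set of paths through the
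computable tree $DT_P$, where $D$ is the set of all stems. This tree is obtained
effectively from $T_Q$ and $T_P$. By (F2), the members of $Q\htie P$ are exactly
the points of the following two kinds:
\begin{equation}\label{eq:kinds}
\eta f\quad(\eta\text{ a stem},\ f\in P),\qquad\qquad
\lambda_0\,q(0)\,\lambda_1\,q(1)\cdots\quad(q\in Q,\ \lambda_i\in L_P).
\end{equation}
A point of the second kind computes $q$ uniformly, since the leaves can be
parsed one after another.

\section{Concatenations and Their Iterations}

\subsection{A Single Concatenation}

We first prove part (1), which separates $\leq^1_1$ from $\leq^1_{<\omega}$.

\begin{lemma}[Feedback]\label{lem:feedback}
Let $P\subseteq\nn^\nn$ be closed, let $X\subseteq\nn^\nn$, and let $L$ be a
c.e.\ set of strings. Assume that
\begin{itemize}
\item[(a)] $\lambda P\subseteq X$ for all $\lambda\in L$;
\item[(b)] there is $q\in X$ each of whose initial segments extends to a member
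of $L$.
\end{itemize}
If a $g$-computable functional $F$ maps $X$ into $P$, then $g$ computes a member
of $P$, uniformly in $g$ and in indices for $F$ and $L$.
\end{lemma}

\begin{proof}
We define $g$-computable functionals $F_n:X\to P$, starting with $F_0=F$. Given
$F_n$, search for $\lambda_n\in L$ with $|F_n(\lambda_n)|\geq n$. The search
ends by (b), because $F_n(q)$ is total. Put
\[
\sigma_n=F_n(\lambda_n)\res n,\qquad F_{n+1}(x)=F_n(\lambda_nF(x)).
\]
If $x\in X$, then $F(x)\in P$, so $\lambda_nF(x)\in X$ by (a). Hence $F_{n+1}$
is defined on $X$, and
\[
F_{n+1}(X)\subseteq F_n(X)\cap[\sigma_n].
\]
In particular, $F_{n+2}(q)$ is a member of $P$ extending both $\sigma_n$ and
$\sigma_{n+1}$. Thus $\sigma_n\subset\sigma_{n+1}$, and $\bigcup_n\sigma_n\in P$
since $P$ is closed. The computation of the $\sigma_n$ uses only $g$, $F$ and
$L$.
\end{proof}

\begin{theorem}\label{thm:one}
Let $P,Q\subseteq2^\nn$ be nonempty $\Pi^0_1$ sets. If
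$P\leq^1_1(Q\fr P)\otimes R$, then $P\leq^1_1R$.
\end{theorem}

\begin{proof}
Let $\Phi$ be the reduction. If $Q$ has a computable member $q$, use
$g\mapsto\Phi(q\oplus g)$. Otherwise, for $g\in R$, apply
Lemma~\ref{lem:feedback} to $X=Q\fr P$, $L=L_Q$ and $F(x)=\Phi(x\oplus g)$. By
(F1), any $q\in Q$ satisfies (b).
\end{proof}

\begin{cor}\label{cor:one}
If $P\subseteq2^\nn$ is a special $\Pi^0_1$ set, then
$P\fr P<^1_1P\equiv^1_{<\omega}P\fr P$. Every nonzero degree in
$\mathcal P^1_1$ has the strong anticupping property.
\end{cor}

\begin{proof}
We have $P\subseteq P\fr P$. A learner solves $P$ on $P\fr P$ with one mind
change: it guesses the identity until a leaf appears, and then guesses the
functional deleting that leaf. In particular, $P\fr P$ is special. By
Theorem~\ref{thm:one}, its degree witnesses strong anticupping for the degree of
$P$, and the case $R=2^\nn$ gives strictness.
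\end{proof}

\subsection{Concatenations along a Line}

We next prove part (2), which separates $\leq^{<\omega}_1$ from
$\leq^1_\omega$. The lemma provides a whole copy of $P$ on which the given
functionals fail. This will be needed again for part (4).

\begin{lemma}[Diagonalization]\label{lem:diag}
Given special $\Pi^0_1$ sets $P,Q\subseteq2^\nn$, one can effectively find a
computable tree for a set $P^*$ with $P\subseteq P^*\subseteq\btie P$ and the
following property. For every $b$ there is a string $\zeta$ such that
$\zeta P\subseteq P^*$ and $\Phi_e(x)\notin Q$ for all $e<b$ and $x\in\zeta P$.
\end{lemma}

\begin{proof}
For each $b$, put $\zeta_{b,0}=\rho_b$ and $\zeta_{b,k+1}=\zeta_{b,k}\rho_j$,
where $j$ is least, if there is one, such that
\[
\Phi_e(\zeta_{b,k}\rho_j)\text{ extends a node of $T_Q$ of length $k$, for some
$e<b$.}
\]
This sequence is finite. Otherwise its union $x$ is computable, and a single $e$
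serves for infinitely many $k$, so $\Phi_e(x)$ is a computable member of $Q$.
Let $\zeta=\zeta_{b,k}$ be the last term. If $\Phi_e(\zeta f)\in Q$ for some
$e<b$ and $f\in P$, then by (F1) a leaf extending a long enough initial segment
of $f$ satisfies the displayed condition, and $\zeta$ is not last. So $\zeta$
defeats every $e<b$ as required.

Let $D$ consist of the empty string and all the $\zeta_{b,k}$. It is decidable:
split a given string into leaves and check each step, noting that only finitely
many leaves precede a given one. Each nonempty member of $D$ is a shorter member
followed by a leaf, so $DT_P$ is a computable tree. Let $P^*$ be its set of
paths. A path extends at most one $\rho_b$, so it has finitely many initial
segments in $D$. By (F2), $P^*=\bigcup_{\eta\in D}\eta P$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $P,Q\subseteq2^\nn$ be nonempty $\Pi^0_1$ sets with $Q$ special. There is a
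$\Pi^0_1$ set $\widehat P$ with $P\subseteq\widehat P\subseteq\btie P$ and
$Q\not\leq^{<\omega}_1\widehat P$.
\end{theorem}

\begin{proof}
Take $\widehat P=P^*$ if $P$ is special, and $\widehat P=P$ otherwise.
\end{proof}

\begin{cor}\label{cor:two}
For every special $\Pi^0_1$ set $P\subseteq2^\nn$ there is a $\Pi^0_1$ set
$\widehat P\subseteq2^\nn$ with
$\widehat P<^{<\omega}_1P\equiv^1_\omega\widehat P$.
\end{cor}

\begin{proof}
Take $Q=P$ in Theorem~\ref{thm:two}. A learner solves $P$ on $\btie P$ by
guessing the functional that deletes the longest initial concatenation of leaves
seen so far.
\end{proof}

\subsection{Concatenations along a Tree}

We now prove part (3), which separates $\leq^1_\omega$ from
$\leq^{<\omega}_\omega$. In this subsection $P,Q\subseteq2^\nn$ are $\Pi^0_1$
sets, with $P$ special and $Q$ nonempty.

\begin{definition}
A \emph{site} of $Q\htie P$ is a pair $(\eta,m)$, where $\eta$ is a stem over
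some $\tau$ and $m$ is a bit with $\tau m\in T_Q$. A function
$\Psi:2^{<\nn}\to\nn$ is \emph{locked} at $(\eta,m)$ if
$\Psi(\eta\xi)=\Psi(\eta)$ whenever $\xi\subseteq\lambda m\lambda'$ for some
$\lambda,\lambda'\in L_P$.
\end{definition}

Put $P_m=P\cup\bigcup_{\lambda\in L_P}\lambda mP$. If $(\eta,m)$ is a site, then
$\eta P_m\subseteq Q\htie P$ by \eqref{eq:kinds}. If $\Psi$ is locked there,
then by (F1) it converges to $\Psi(\eta)$ along every point of $\eta P_m$.

\begin{lemma}[Locking]\label{lem:lock}
Let $\Psi_0,\dots,\Psi_k:2^{<\nn}\to\nn$ be functions such that along each point
of $Q\htie P$ at least one of them converges. Then one of them is locked at some
site.
\end{lemma}

\begin{proof}
Suppose not, and fix $q\in Q$. Let $\eta$ be a stem over $q\res n$ and let
$i\leq k$. Since $\Psi_i$ is not locked at the site $(\eta,q(n))$, there are
leaves $\lambda,\lambda'$ such that $\Psi_i$ changes value between $\eta$ and
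$\eta\,\lambda\,q(n)\,\lambda'\,q(n+1)$. The latter string is a stem over
$q\res(n+2)$. Start from the empty stem and repeat this step, treating each $i$
infinitely often. The result is a point of $Q\htie P$ along which no $\Psi_i$
converges.
\end{proof}

\begin{theorem}\label{thm:three}
If $P\leq^1_\omega(Q\htie P)\otimes R$, then $P\leq^1_\omega R$.
\end{theorem}

\begin{proof}
Let $\Psi$ be the given learner, and put
$\Psi^g(\xi)=\Psi(\xi\oplus(g\res|\xi|))$. For a site $s=(\eta,m)$, let
$\Delta_s(g)$ be the output of the procedure of Lemma~\ref{lem:feedback} for
\[
F(x)=\Phi_{\Psi^g(\eta)}((\eta x)\oplus g),\qquad
L=\{\lambda m:\lambda\in L_P\}.
\]
Then $\Delta_s$ is a Turing functional, uniformly in $s$. If $g\in R$ and
$\Psi^g$ is locked at $s$, then $F$ maps $P_m$ into $P$. The hypotheses of
Lemma~\ref{lem:feedback} hold for $X=P_m$ and any $q\in P$, so
$\Delta_s(g)\in P$.

By Lemma~\ref{lem:lock}, for every $g\in R$ the function $\Psi^g$ is locked at
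some site. The sites can be listed effectively as $s_0,s_1,\dots$, and
``$\Psi^g$ is locked at $s_j$'' is a $\Pi^0_1$ condition on $g$ and $j$. On
input $g\res n$, let a new learner guess $\Delta_{s_j}$ for the least $j<n$ for
which this condition is not refuted by $g\res n$ in $n$ steps, and guess
$\Phi_0$ if there is none. On $g\in R$ it settles on the first locked site, and
so it solves $P$.
\end{proof}

\begin{cor}\label{cor:three}
If $P\subseteq2^\nn$ is a special $\Pi^0_1$ set, then
$P\htie P<^1_\omega P\equiv^{<\omega}_\omega P\htie P$. Every nonzero degree in
$\mathcal P^1_\omega$ has the strong anticupping property.
\end{cor}

\begin{proof}
We have $P\subseteq P\htie P$. Two learners solve $P$ on $P\htie P$, one for
each kind of point in \eqref{eq:kinds}. The first guesses the functional
deleting the longest stem seen so far. The second always guesses the functional
reading off $q$. In particular, $P\htie P$ is special. Now apply
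Theorem~\ref{thm:three} as in Corollary~\ref{cor:one}.
\end{proof}

\subsection{Iterated Hyperconcatenations}

It remains to prove part (4), which separates $\leq^{<\omega}_\omega$ from
$\leq^\omega_1$. Lemma~\ref{lem:lock} fixes the hypothesis of one learner in a
team, and Lemma~\ref{lem:diag} makes that hypothesis wrong. Together they remove
one learner at a time.

We shall use the following observation. If $k$ learners solve $Q$ on $\eta X$,
then $k$ learners solve $Q$ on $X$. Indeed, replace each $\Psi$ by
$\sigma\mapsto h(\Psi(\eta\sigma))$, where $h$ is computable and
$\Phi_{h(e)}(x)=\Phi_e(\eta x)$.

\begin{theorem}\label{thm:four}
For special $\Pi^0_1$ sets $P,Q\subseteq2^\nn$ there is a $\Pi^0_1$ set
$\widehat P\subseteq2^\nn$ with $P\subseteq\widehat P\equiv^\omega_1P$ and
$Q\not\leq^{<\omega}_\omega\widehat P$.
\end{theorem}

\begin{proof}
Let $X\mapsto X^*$ be the operation of Lemma~\ref{lem:diag} for the given $Q$.
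Define
\[
X_0=P,\qquad X_{k+1}=P\htie X_k^*,\qquad
\widehat P=P\cup\bigcup_k\rho_kX_k,
\]
where $\rho_k$ is the $k$-th leaf of $T_P$.

By induction, $P\subseteq X_k$ and every member of $X_k$ computes a member of
$P$. Indeed, if this holds for $k$, then $X_k$ is special. So $X_k^*$ is
defined, and it is special because each of its members has a tail in $X_k$. We
have $X_k\subseteq X_k^*\subseteq X_{k+1}$, and by \eqref{eq:kinds} a member of
$X_{k+1}$ either has a tail in $X_k^*$ or computes a member of $P$ directly.

It follows that $\widehat P\equiv^\omega_1P$. Both operations are effective, so
$\widehat P$ is $\Pi^0_1$, with the computable tree
$T_P\cup\bigcup_k\rho_kT_{X_k}$.

\begin{claim}
No team of $k$ learners solves $Q$ on $X_k$.
\end{claim}

This holds for $k=0$ because $X_0$ is nonempty. Assume it for $k$, and suppose
that $k+1$ learners solve $Q$ on $X_{k+1}=P\htie X_k^*$. By
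Lemma~\ref{lem:lock}, one of them, $\Psi$, is locked at a site $(\eta,m)$. Thus
$\eta X_k^*\subseteq X_{k+1}$, and $\Psi$ converges to $e=\Psi(\eta)$ along
every point of $\eta X_k^*$. Apply Lemma~\ref{lem:diag} with $b$ larger than an
index of $x\mapsto\Phi_e(\eta x)$. This gives $\zeta$ such that
$\zeta X_k\subseteq X_k^*$ and $\Phi_e$ maps no point of $\eta\zeta X_k$ into
$Q$. So $\Psi$ fails on every point of $\eta\zeta X_k$, and the other $k$
learners solve $Q$ on that set. By the observation above, $k$ learners solve $Q$
on $X_k$. This contradiction proves the claim.

If $k$ learners solved $Q$ on $\widehat P$, they would do so on $\rho_kX_k$,
contrary to the claim and the observation. Hence
$Q\not\leq^{<\omega}_\omega\widehat P$.
\end{proof}

\begin{cor}\label{cor:four}
For every special $\Pi^0_1$ set $P\subseteq2^\nn$ there is a $\Pi^0_1$ set
$\widehat P\subseteq2^\nn$ with
$\widehat P<^{<\omega}_\omega P\equiv^\omega_1\widehat P$.
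\end{cor}

\begin{proof}
Take $Q=P$ in Theorem~\ref{thm:four}.
\end{proof}

Theorems \ref{thm:one}, \ref{thm:two}, \ref{thm:three} and \ref{thm:four} are
the four parts of the Main Theorem.

\section{Applications}

We conclude with the form of these results announced in the abstract of
\cite{HK2}.

\begin{cor}
Let $(\leq_r,\leq_s)$ be one of the pairs
\[
(\leq^1_1,\ \leq^1_{<\omega}),\qquad
(\leq^{<\omega}_1,\ \leq^1_\omega),\qquad
(\leq^1_\omega,\ \leq^{<\omega}_\omega),\qquad
(\leq^{<\omega}_\omega,\ \leq^\omega_1).
\]
The $s$-degree of any special $\Pi^0_1$ set $P\subseteq2^\nn$ contains $\Pi^0_1$
subsets of $2^\nn$ of infinitely many $r$-degrees.
\end{cor}

\begin{proof}
Corollary \ref{cor:one}, \ref{cor:two}, \ref{cor:three} or \ref{cor:four},
respectively, gives a $\Pi^0_1$ set $P'$ with $P'<_rP\equiv_sP'$. Since $P'$ is
Muchnik equivalent to $P$, it is special. Iterating gives an infinite strictly
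$r$-decreasing sequence in the $s$-degree of $P$.
\end{proof}

\end{document}
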